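# Chow polylogarithms are not Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [G1, G2] Goncharov introduced the Chow $n$-logarithm, a function on codimension $n$ cycles in $\mathbb{CP}^{2n-1}$. Its restriction to linear cycles is the Grassmannian $n$-logarithm. He expressed the first function by the second for $n=2$, and conjectured that this can be done for all $n$.

We prove that the conjecture is false for every $n\ge 3$. It fails as soon as one of the $2n$ hyperplanes defining the Grassmannian $n$-logarithm is replaced by a cubic. We find all the nontrivial composition factors of the monodromy of this function, and of its analogues in higher degree. It follows that the conjecture remains false if one also allows all Chow polylogarithms of lower weight, and all cycles of any bounded degree.

## 1. Introduction

### 1.1. The Chow $n$-logarithm

Let $f_1,\dots,f_k$ be nonzero rational functions on a smooth complex variety $X$. Goncharov [G1] associated with them a $(k-1)$-form $r_k$. Written as in [GZ, Proposition 2.1], it is

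$$
r_k(f_1,\dots,f_k)=\frac1{k!}\,\mathrm{Alt}_k\sum_{j=1}^k(-1)^{k-j-1}\log|f_1|\bigwedge_{i=2}^{j}d\log f_i\wedge\bigwedge_{i=j+1}^{k}\overline{d\log f_i}. \tag{1}
$$

Here $\mathrm{Alt}_k$ is the signed sum over all permutations of the $f_i$. The form depends linearly on $f_1\wedge\dots\wedge f_k\in\Lambda^k\mathbb C(X)^*$. If $X$ is projective of dimension $n-1$, put

$$
\mathcal P_n(X;f_1,\dots,f_{2n-1})=(2\pi i)^{1-n}\int_X r_{2n-1}(f_1,\dots,f_{2n-1}). \tag{2}
$$

A formula of Goncharov and Zhao [GZ, Proposition 6.2], recalled in Lemma 2.1, says that

$$
\mathcal P_n(X;f_1,\dots,f_{2n-1})=\kappa_n\int_X\log|f_1|\;d\log|f_2|\wedge\dots\wedge d\log|f_{2n-1}| \tag{3}
$$

for a constant $\kappa_n\ne0$.

A codimension $n$ cycle in $\mathbb{CP}^{2n-1}$ is *admissible* if it meets every face of the coordinate simplex properly. For an irreducible admissible cycle, apply (2) to a resolution and to the functions $z_i/z_0$. Extending by additivity we get the *Chow $n$-logarithm* $\mathcal P_n$. It gives the regulator map on Bloch's cycle complex of a point [G2]. We view it as a function on the Chow varieties of effective admissible cycles.

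Let $l_0,\dots,l_{2n-1}$ be nonzero linear forms on $\mathbb C^n$, not necessarily in general position. Their *Grassmannian $n$-logarithm* is

$$
\mathcal L^{\rm G}_n(l_0,\dots,l_{2n-1})=\mathcal P_n(\mathbb{CP}^{n-1};\,l_1/l_0,\dots,l_{2n-1}/l_0).
$$

In weight one both functions are just logarithms.

### 1.2. The comparison problem

The function $\mathcal L_2^{\rm G}$ is the Bloch–Wigner dilogarithm. It is proved in [G2, Chapter 6] that the Chow dilogarithm of a curve of any genus is expressed by $\mathcal L_2^{\rm G}$. In the same paper Goncharov conjectured that $\mathcal P_n$ can be expressed by $\mathcal L^{\rm G}_n$ for every $n$.

By [GZ], $\mathcal L_3^{\rm G}$ is a combination of classical trilogarithms and products of logarithms. So the conjecture would give such a formula for the integral (2) over every surface. In higher weight less is known about $\mathcal L_n^{\rm G}$ itself; see [Ro] for a recent account. Bolbachan [Bo] reduced $\mathcal P_n$ to integrals over $(\mathbb{CP}^1)^{n-1}$ which depend on one polynomial of arbitrary degree.

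Since our answer is negative, we give the word "expressed" a wide meaning.

**Definition 1.1.** Let $u$ be a real analytic function on a Zariski open subset $S$ of a complex affine space. We say that $u$ is *expressed by* a collection of functions $\mathcal C$ if there are a ball $B\subset S$, finitely many $\Psi_i\in\mathcal C$, and semialgebraic maps $\varphi_i$ from $B$ to the domains of the $\Psi_i$, such that

$$
Q_eu^e+\dots+Q_1u+Q_0=0\quad\text{on }B. \tag{4}
$$

Here the $Q_j$ are complex polynomials in $s$, $\bar s$ and the $\Psi_i(\varphi_i(s))$, and $Q_e$ has no zeros on $B$.

This covers every formula $u=\sum c_i\,\Psi_i\circ\varphi_i$ with algebraic, possibly multivalued, arguments. It also allows products and complex conjugation of the arguments.

A *unipotent function* is a branch of a multivalued holomorphic function on a smooth variety whose branches span a finite dimensional space with unipotent monodromy. Logarithms, classical polylogarithms and multiple polylogarithms are examples. Let $\mathcal G$ be the collection of all unipotent functions and all the $\mathcal L^{\rm G}_k$.

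**Problem 1.2.**

a) Is the Chow $n$-logarithm of an algebraic family of cycles expressed by $\mathcal L_n^{\rm G}$, or at least by $\mathcal G$?

b) Does this become true if we add to $\mathcal G$ the Chow polylogarithms of lower weight, and the restrictions of $\mathcal P_n$ to finitely many fixed Chow varieties?

We show that for $n\ge3$ the answer to both questions is no.

### 1.3. Main result: a hypersurface in place of a hyperplane

Set $m=n-1$. Let $F$ be a form of degree $d$ on $\mathbb C^n$, and let $l_0,\dots,l_{2m}$ be linear forms. Denote their zero loci in $\mathbb{CP}^m$ by $Y,L_0,\dots,L_{2m}$. Let $S_{n,d}$ be the set of $s=(F,l_0,\dots,l_{2m})$ for which $Y$ is smooth and $Y+\sum L_j$ is a simple normal crossing divisor. It is the complement of a hypersurface in an affine space. Put

$$
P_{n,d}(s)=\int_{\mathbb{CP}^m}\log\Bigl|\frac F{l_0^d}\Bigr|\;d\log\Bigl|\frac{l_1}{l_0}\Bigr|\wedge\dots\wedge d\log\Bigl|\frac{l_{2m}}{l_0}\Bigr|. \tag{5}
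$$

Let $Z_s$ be the direct image of $\mathbb{CP}^m$ under the finite map $(l_0^d:F:l_1^d:\dots:l_{2m}^d)$ to $\mathbb{CP}^{2n-1}$. The normal crossing condition makes $Z_s$ admissible. By (3),

$$
\mathcal P_n(Z_s)=\kappa_n\,d^{2m}\,P_{n,d}(s).
$$

For $d=1$ this is the Grassmannian $n$-logarithm. The following theorems are proved in §5.

**Theorem 1.3.** *Let $n\ge3$ and $d\ge3$.*

a) *The function $s\mapsto\mathcal P_n(Z_s)$ is not expressed by $\mathcal G$. In particular Goncharov's conjecture is false in every weight $n\ge3$.*

b) *Let $k_s\subset\mathbb C$ be the algebraic closure of the field generated by the coordinates of $s$ and $\bar s$. For almost every $s$, the number $\mathcal P_n(Z_s)$ is transcendental over the field generated by $k_s$ and the values of all the $\mathcal L_k^{\rm G}$ at configurations defined over $k_s$.*

**Theorem 1.4.** *Let $n\ge3$ and $N\geq 1$. Let $\mathcal C$ consist of $\mathcal G$, the functions $\mathcal P_k$ with $k<n$, and the restrictions of the $\mathcal P_k$ with $k\le N$ to cycles of degree at most $N$. For all sufficiently large $d$, the function $s\mapsto\mathcal P_n(Z_s)$ is not expressed by $\mathcal C$.*

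### 1.4. Main result in terms of monodromy

The function $P_{n,d}$ is single valued, but one can still attach a monodromy representation to it. Say that a function $u$ has *finite rank* if locally $u=\sum a_j\overline{b_j}$, a finite sum with holomorphic $a_j,b_j$. In a shortest such sum, the $a_j$ span a local system $V(u)$ which depends only on $u$.

For $I\subset\{0,\dots,2m\}$ with $|I|\le m-1$, put $L_I=\bigcap_{i\in I}L_i$, with $L_\emptyset=\mathbb{CP}^m$. Let $H_I$ be the local system on $S_{n,d}$ formed by the primitive middle cohomology of $Y\cap L_I$, with complex coefficients.

**Theorem 1.5.** *Let $n\ge2$ and $d\ge3$. The function $P_{n,d}$ has finite rank on $S_{n,d}$. The nontrivial composition factors of $V(P_{n,d})$ are, up to multiplicity, exactly the local systems $H_I$.*

For $n=2$ the varieties $Y\cap L_I$ are finite sets, and their monodromy is absorbed by the algebraic arguments of the dilogarithm. For $n\ge3$ plane curves of positive genus appear among them, and no algebraic substitution removes their monodromy.

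**Remark.** For $d=2$ the $H_I$ have finite monodromy, so this obstruction vanishes. We make no claim about $P_{n,2}$.

The closest earlier result that we know is due to Brown and Duhr [BDh]. From a plane elliptic curve and some lines they built a double integral of $d\log$ forms whose motivic version is independent of multiple polylogarithms at algebraic arguments.

Our proofs use several known ideas. The finite rank property is a version of Kashiwara's Hermitian duality [Ka] and of the double copy formula of Brown and Dupont [BDp]. We obtain it by analytic continuation of complex powers, as in [At]. The computation at a cusp in §5.1 is of the kind developed by Barlet for fibre integrals [Ba1, Ba2]. Proposition 2.2 adapts a standard argument of differential Galois theory, compare [Si]. The use of the Hodge numbers of a monodromy Lie algebra in §5.3 goes back to Deligne [D2] and Schoen [Sc].

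## 2. Some properties of the forms $r_k$ and of functions of finite rank

### 2.1. The forms $r_k$

**Lemma 2.1.** a) *Suppose that the zeros and poles of the $f_j$ lie on a normal crossing divisor with local equation $z_1\cdots z_a=0$. Each coefficient of $d\log|f_1|\wedge\dots\wedge d\log|f_k|$ is a sum of smooth functions multiplied by products of factors $1/z_i$ and $1/\bar z_i$ in which no index is repeated. The coefficients of $r_k(f_1,\dots,f_k)$ are $O(|z_1\cdots z_a|^{-1})$.*

b) *Formula (3) holds, with $\kappa_n=-(2\pi i)^{-m}(-4)^m(m!)^2/(2m)!$ and $m=n-1$.*

*Proof.* a) Locally each $f_j$ is a monomial times a unit. Both forms are multilinear and alternating. So we may assume that the $f_j$ are units and distinct coordinates $z_i$, and then the claims are clear.

b) The argument of [GZ] works for any $X$. We may assume normal crossings. In (1) only the term of type $(m,m)$ survives. Expanding $2\,d\log|f|=d\log f+\overline{d\log f}$, we get

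$$
r_{2m+1}=-\frac{(-4)^m(m!)^2}{(2m+1)!}\sum_{i=1}^{2m+1}(-1)^{i-1}\log|f_i|\bigwedge_{j\ne i}d\log|f_j|.
$$

The first and the $i$-th summands differ by $\pm d\bigl(\log|f_1|\log|f_i|\bigwedge_{j\ne1,i}d\log|f_j|\bigr)$. This form has integral zero by Stokes' formula. Indeed, $d\log|z_\nu|$ vanishes on the tube $|z_\nu|=\delta$, so the boundary terms tend to zero with $\delta$. Thus all the summands have the same integral. ∎

### 2.2. The local system $V(u)$

Suppose that $u=\sum_{j=1}^r a_j\overline{b_j}$ on a ball. Then

$$
\tilde u(s,\sigma)=\sum_j a_j(s)\,\overline{b_j(\bar\sigma)}
$$

is the unique holomorphic function with $\tilde u(s,\bar s)=u(s)$. If $r$ is minimal, the $a_j$ are linearly independent, and so are the $b_j$. In that case the span of the $a_j$ equals the span of the functions $\tilde u(\cdot,\sigma)$, where $\sigma$ runs over any nonempty open set.

These spans therefore glue to a local system $V(u)\subset\mathcal O$. The same description gives three facts.

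- For any presentation $u=\sum a_j\overline{b_j}$, the span of the $a_j$ contains $V(u)$.
- If $\bar u=\pm u$ and $r$ is minimal, the $b_j$ also lie in $V(u)$.
- For a holomorphic map $\iota$, the local system $V(\iota^*u)$ is a subquotient of $\iota^{-1}V(u)$.

A function $\Psi$ on a variety is *piecewise of finite rank* if the variety has a finite partition into smooth connected locally closed subvarieties $Z$ on which $\Psi$ has finite rank. All our examples satisfy $\bar\Psi=\pm\Psi$, and we assume this.

The local systems *attached to* $\Psi$ are the $V(\Psi|_Z)$ and their conjugates. The conjugate of $W\subset\mathcal O_Z$ lives on the conjugate variety $\bar Z$ and consists of the functions $z\mapsto\overline{w(\bar z)}$, $w\in W$. To a unipotent function we attach the local system spanned by its branches.

For a local system $H$, let $\mathfrak g_H\subset\operatorname{End}H$ be the local system of Lie algebras of the Zariski closure of its monodromy group.

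**Proposition 2.2.** *Let $u$ have finite rank on $S$. Suppose that $u$ is expressed by functions $\Psi_i$ which are unipotent or piecewise of finite rank. Then there are a connected variety $S'$, étale over $S$, and finitely many local systems $W_\alpha$ on $S'$ with the following properties.*

a) *Each $W_\alpha$ is the pullback, under an algebraic morphism, of a local system attached to some $\Psi_i$.*

b) *For every composition factor $H$ of $V(u)$, the pullback of $\mathfrak g_H$ to $S'$ is a subquotient of $\bigoplus\operatorname{End}W_\alpha$.*

*Proof.* Shrink $B$ so that each $\varphi_i$ is real analytic and maps into a small open subset of one piece. After renumbering, the $Q_j$ in (4) become polynomials in $s$, $\bar s$ and functions $w_i\circ\varphi_i$. Here $w_i$ is a local section of an attached local system on a smooth variety $Z_i$, and $\varphi_i:B\to Z_i$ is real analytic and semialgebraic.

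Shrinking $B$ again, write $\varphi_i(s)=\tilde\varphi_i(s,\bar s)$, where $\tilde\varphi_i:B\times\bar B\to Z_i$ is holomorphic and has algebraic coordinates. The relation (4) extends to $B\times\bar B$. For $\sigma$ outside a proper analytic subset, the maps $\tilde\varphi_i(\cdot,\sigma)$ are algebraic and the leading coefficient of (4) is not identically zero on $B\times\{\sigma\}$. Choose such points $\sigma_1,\dots,\sigma_r$ so that the functions $v_\nu=\tilde u(\cdot,\sigma_\nu)$ form a basis of $V(u)$.

The coordinates of the maps $\tilde\varphi_i(\cdot,\sigma_\nu)$ generate a finite extension of $\mathbb C(S)$. Let $S'$ be a model of it, étale over $S$, on which these maps are morphisms. A smaller ball lifts to $S'$, and we take a base point in it. For $\alpha=(i,\nu)$, let $W_\alpha$ be the corresponding pullback. It comes with a map to $\mathcal O_{S'}$.

Denote by $V$ and $W$ the stalks of $V(u)$ and $\bigoplus W_\alpha$. We have relations between germs

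$$
A_\nu(v_\nu;w)=0,\qquad \nu=1,\dots,r.
$$

Here $w\in W$ is a fixed vector, and $A_\nu$ is a polynomial over $\mathbb C[s]$ in $v_\nu$ and in the germs defined by the components of $w$. The one variable polynomial $A_\nu(\,\cdot\,;w)$ is nonzero.

Let $G$ be the Zariski closure of the image of $\pi_1(S')$ in $GL(V)\times\prod GL(W_\alpha)$. Analytic continuation gives $A_\nu(gv_\nu;gw)=0$ for $g\in\pi_1(S')$. This is a polynomial condition on the entries of $g$, so it holds on $G$.

If $g\in G$ acts trivially on $W$, then $gv_\nu$ is one of the finitely many roots of $A_\nu(\,\cdot\,;w)$ in the field of meromorphic germs. Hence $G\to\prod GL(W_\alpha)$ has finite kernel, and $\operatorname{Lie}G$ embeds equivariantly in $\bigoplus\operatorname{End}W_\alpha$. The image of $\pi_1(S')$ has finite index in $\pi_1(S)$, so $\operatorname{Lie}G$ maps onto $\mathfrak g_H$. ∎

### 2.3. Unipotent monodromy and the Fourier transform

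Fix $\xi\in\mathbb C$ with $|\xi|=1$, and let $d^2t$ be the area element of $\mathbb C$. For $\tau>0$ put

$$
\hat g(\tau)=\int_{\mathbb C}e^{i\tau\operatorname{Re}(\xi t)}g(t)\,d^2t .
$$

**Lemma 2.3.** *Let $u$ be a real function of finite rank on a punctured disc. Suppose that $V(u)$ has unipotent monodromy, that its sections have moderate growth at $0$, and that the Laplacian $\rho=\Delta u$ is integrable near $0$. Let $\chi$ be a smooth function with compact support in the disc, equal to $1$ near $0$. If $\gamma\in\mathbb R\setminus\mathbb Z$, then $\tau^\gamma\,\widehat{\chi\rho}(\tau)$ cannot have a finite nonzero limit as $\tau\to\infty$.*

*Proof.* The sections of $V(u)$ are polynomials in $\log t$ with coefficients meromorphic at $0$. Put $t=re^{i\theta}$. Then $\rho$ is a polynomial in $\log r$ and $\theta$ with single valued coefficients. Being itself single valued, it equals its constant term in $\theta$. So

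$$
\rho=r^{-2b}\sum_{k<K}A_k(t)\log^k r
$$

for some integers $b,K$ and some functions $A_k$ which are real analytic at $0$.

Expand the $A_k$ in Taylor series and collect the terms $\rho_j=r^j\sum_k c_{jk}(\theta)\log^kr$ of each degree $j\in\mathbb Z$. Integrability forces $\rho_j=0$ for $j<-1$.

Take a positive integer $J>\gamma+2$. The operator $\prod_{j=-1}^{J-1}(r\partial_r-j)^K$ kills the distributions $\rho_{-1},\dots,\rho_{J-1}$. It sends the remainder to a function of class $C^{J-1}$. So it sends $\chi\rho$ to a compactly supported function of class $C^{J-1}$.

The Fourier transform turns $r\partial_r$ into $-\tau\partial_\tau-2$. Hence

$$
\prod_{j=1}^{J+1}(\tau\partial_\tau+j)^K\;\widehat{\chi\rho}(\tau)=O(\tau^{1-J}).
$$

Integrate the first order factors one at a time. We find that, up to $O(\tau^{2-J})$, the function $\widehat{\chi\rho}$ is a finite linear combination of terms $\tau^{-j}\log^k\tau$ with integer $j$. Therefore $\tau^\gamma\,\widehat{\chi\rho}$ tends to zero or is unbounded. ∎

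## 3. Differential equations for the fibre integrals

### 3.1. The setup

Let $S$ be a smooth connected affine variety. A *good family* over $S$ consists of:

- a smooth projective morphism $\pi:\mathcal X\to S$ of relative dimension $m\ge0$;
- a relative simple normal crossing divisor $\mathcal D$ such that $\mathcal U=\mathcal X\setminus\mathcal D$ is affine;
- a unit $\Phi$ on $\mathcal U$ whose order along every component of $\mathcal D$ is nonzero.

We use local coordinates $(s,z_1,\dots,z_m)$ in which $\mathcal D=\{z_1\cdots z_a=0\}$.

**Lemma 3.1.** *Let $Z$ be an irreducible variety, and let $U$ be a smooth closed subvariety of a split torus over $\mathbb C(Z)$. Then $U$ is the generic fibre of $\mathcal U$ for a good family over a dense open subset of $Z$.*

*Proof.* Choose a smooth projective compactification of $U$ with simple normal crossing boundary. Along each boundary component some coordinate of the torus has nonzero order. Otherwise the inclusion of $U$ in the torus would extend to a larger open set. It would still take values in $U$, since $U$ is closed, and this contradicts separatedness. Take for $\Phi$ a general monomial in the coordinates, and spread out. ∎

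Any variety over $\mathbb C(Z)$ has a dense open subset of this kind on which finitely many given nonzero functions are units. To get one, take a smooth affine open subset and invert those functions and a set of nonzero generators of its coordinate ring.

For a good family, let

$$
\mathcal H=\Omega^m_{\mathcal U/S}(\mathcal U)\big/d\,\Omega^{m-1}_{\mathcal U/S}(\mathcal U)
$$

be the top relative de Rham cohomology. Its Gauss–Manin connection is $\nabla_v[\omega]=[\iota_{\tilde v}d\omega]$. Here $\omega$ is lifted to an absolute algebraic form, and $\tilde v$ is an algebraic lift to $\mathcal U$ of the vector field $v$. The module $\mathcal H$ is a vector bundle with a regular connection, and its horizontal sections form the local system $H^m(U_s,\mathbb C)$ [D1, II.6–7].

### 3.2. The key formula

Call a smooth form on $\mathcal U$ *mild* if, near each point of $\mathcal X$, its coefficients are finite sums of terms $\psi\,z^{-p}\bar z^{-q}\,\ell$. Here $\psi$ is smooth on $\mathcal X$, $p$ and $q$ are multi-indices in $z_1,\dots,z_a$, and $\ell$ is one of $1,\log|z_1|,\dots,\log|z_a|$.

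**Proposition 3.2.** *To each mild form $\beta$ one can attach smooth forms $R_j(\beta)$ on $S$, $j\in\mathbb Z$, of degree $\deg\beta-2m$, so that*

$$
\partial R_j(\beta)=R_j(\partial\beta)+R_{j-1}(d\log\Phi\wedge\beta). \tag{6}
$$

*They have the following further properties.*

a) *$R_j$ is linear over smooth functions on $S$, and $\iota_vR_j(\beta)=R_j(\iota_{\tilde v}\beta)$.*

b) *$R_j=0$ for $j<-3m$.*

c) *If $\deg\beta=2m$, then $R_j(\beta)$ depends only on the restriction of $\beta$ to the fibres. If this restriction is $O(|z_1\cdots z_a|^{-1})$, then $R_0(\beta)(s)=\int_{X_s}\beta$.*

*Proof.* Let $h$ be the squared norm of the canonical section of $\mathcal O(\mathcal D)$ in a smooth metric. Consider the fibre integral

$$
R(\beta;\delta,\epsilon)=\pi_*\bigl(h^\delta|\Phi|^{2\epsilon}\beta\bigr).
$$

It converges when $\operatorname{Re}\delta$ is large compared with $1+|\epsilon|$.

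Let $e_i\ne0$ be the order of $\Phi$ along $z_i=0$, and put $\lambda_i=\delta+e_i\epsilon$. After a partition of unity, the integrand is a sum of terms $\prod|z_i|^{2\lambda_i}\,\psi\,z^{-p}\bar z^{-q}\,\ell$. Here $\psi$ is smooth, compactly supported, and entire in $(\delta,\epsilon)$. Integrate by parts repeatedly, using the one variable identity

$$
|z|^{2\lambda}z^{-p}\bar z^{-q}=\frac{\partial_z\partial_{\bar z}\bigl(|z|^{2\lambda}z^{1-p}\bar z^{1-q}\bigr)}{(\lambda-p+1)(\lambda-q+1)} .
$$

A factor $\log|z_i|$ is obtained by differentiating the resulting identity in $\lambda_i$.

This continues $R(\beta;\delta,\epsilon)$ to a meromorphic function on $\mathbb C^2$ with values in smooth forms on $S$. Its poles lie on the lines $\lambda_i\in\mathbb Z$, and each coordinate $z_i$ contributes order at most $3$. Since $e_i\neq0$, the line $\delta=0$ is not polar. Define

$$
R(\beta;0,\epsilon)=\sum_j R_j(\beta)\,\epsilon^j .
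$$

This gives b). Property a) and the first part of c) hold for ordinary fibre integrals, so they hold for the continuation.

For large $\operatorname{Re}\delta$ the integrand is of class $C^1$ on $\mathcal X$, and $\pi_*$ commutes with $\partial$. Thus

$$
\partial R(\beta)=R(\partial\beta)+\epsilon\,R(d\log\Phi\wedge\beta)+\delta\,R(\partial\log h\wedge\beta).
$$

The form $\partial\log h\wedge\beta$ is mild, so the last term vanishes on $\delta=0$. This proves (6).

Under the bound in c), the integral converges absolutely on the convex domain where all $\operatorname{Re}\lambda_i>-1/2$. This domain contains the origin, which finishes the proof. ∎

Let $D(S)$ be the ring of algebraic differential operators on $S$. It acts on $C^\infty(S)$ through derivatives of type $(1,0)$.

**Proposition 3.3.** *Let $\alpha=\sum_i\log|g_i|\,\omega_i\wedge\overline{\eta_i}$ be a finite sum, where the $g_i$ are units and the $\omega_i,\eta_i$ are relative algebraic $m$-forms on $\mathcal U$. Suppose that $\alpha=O(|z_1\cdots z_a|^{-1})$ on the fibres. Then $u(s)=\int_{X_s}\alpha$ lies in a $D(S)$-submodule $M\subset C^\infty(S)$ which has a finite filtration whose graded pieces are quotients of $\mathcal H$.*

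*Proof.* Lift the forms to absolute ones. By Proposition 3.2 c), $u$ is the sum of the functions $R_0(\log|g_i|\,\omega_i\wedge\overline{\eta_i})$. A sum of modules of the required kind is again of this kind. So we may treat one summand, although its integral need not converge. Fix $g$ and $\eta$.

For $\ell\in\{1,\log|g|\}$, put $I_j^\ell(\omega)=R_j(\ell\,\omega\wedge\bar\eta)$. These are $\mathcal O(S)$-linear maps from $\Omega^m_{\mathcal U/S}(\mathcal U)$ to $C^\infty(S)$. Arrange them in the order

$$
I^1_{-3m},\ I^{\log|g|}_{-3m},\ I^1_{-3m+1},\ I^{\log|g|}_{-3m+1},\ \dots,\ I_0^1,\ I_0^{\log|g|}.
$$

Let $M_\nu$ be the sum of the images of the first $\nu$ maps, and suppose that $I_j^\ell$ is the $\nu$-th map. Note that $\partial\bar\eta=0$, and that $\partial\ell$ is the algebraic form $0$ or $\frac12d\log g$.

If $\theta$ is an algebraic $(m-1)$-form, then $R_j(\ell\,\theta\wedge\bar\eta)=0$ for reasons of degree. So (6) gives

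$$
I_j^\ell(d\theta)=-I^1_j(\partial\ell\wedge\theta)-I^\ell_{j-1}(d\log\Phi\wedge\theta)\in M_{\nu-1}.
$$

Hence $I_j^\ell$ induces a surjection $\mathcal H\to M_\nu/M_{\nu-1}$.

Next apply (6) to $\ell\,\omega\wedge\bar\eta$ and contract with an algebraic vector field $v$:

$$
v\,I_j^\ell(\omega)=I_j^\ell(\iota_{\tilde v}d\omega)+I_j^1\bigl(\iota_{\tilde v}(\partial\ell\wedge\omega)\bigr)+I_{j-1}^\ell\bigl(\iota_{\tilde v}(d\log\Phi\wedge\omega)\bigr).
$$

The last two terms lie in $M_{\nu-1}$. So $M_\nu$ is a $D(S)$-module, and the surjection respects the connections. ∎

**Lemma 3.4.** *Let $M\subset C^\infty(S)$ be a $D(S)$-submodule which is an iterated extension of vector bundles with regular connections, and let $u\in M$. Then $u$ has finite rank, and $V(u)$ is a subquotient of the dual of the local system of horizontal sections of $M$. On any algebraic curve in $S$, the sections of $V(u)$ have moderate growth at the punctures.*

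*Proof.* The module $M$ is itself a vector bundle with a regular connection. Let $(e_j)$ be a local horizontal basis of $\mathcal O^{\rm an}\otimes M$, and write $u=\sum a_je_j$. The natural map $\mathcal O^{\rm an}\otimes M\to C^\infty$ commutes with $\partial$. So it sends $e_j$ to an antiholomorphic function $\overline{b_j}$, and $u=\sum a_j\overline{b_j}$.

The $a_j$ are the values at $u$ of horizontal sections of the dual of $M$. Their span contains $V(u)$. They have moderate growth because the connection is regular. ∎

### 3.3. The Grassmannian and Chow polylogarithms

Say that a local system on $Z$ *comes from dimension $\le k$* if each of its composition factors occurs in some $R^j\pi_*\mathbb C$, where $\pi$ is smooth and projective over $Z$ with fibres of dimension at most $k$. This property is preserved by pullback and conjugation. By Poincaré duality it is preserved by passing to the dual.

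For a good family, the weight spectral sequence shows that every composition factor of $H^m(U_s,\mathbb C)$ occurs in the cohomology of $X_s$ or of an intersection of components of $D_s$. In particular this local system comes from dimension $\le m$.

**Corollary 3.5.** *Let $k\ge2$.*

a) *The function $\mathcal L_k^{\rm G}$, on all configurations, is piecewise of finite rank with unipotent attached local systems.*

b) *On effective admissible cycles of a given degree, $\mathcal P_k$ is piecewise of finite rank, with attached local systems coming from dimension $\le k-2$.*

*Proof.* By Noetherian induction, it suffices to treat a dense open subset of an arbitrary irreducible subvariety $Z$ of the parameter space.

a) Consider the linear forms at the generic point of $Z$. If they do not span the dual space, the integrand is pulled back from a projective space of smaller dimension, and so vanishes.

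Otherwise the complement $U$ of the hyperplanes is closed in a torus, and Lemma 3.1 applies. By Brieskorn's theorem [Br], the cohomology of $U_s$ is generated by the forms $d\log(l_j/l_0)$. These are closed forms on the total space, so the monodromy of $\mathcal H$ is trivial. Now use Lemma 2.1 a), Proposition 3.3 and Lemma 3.4.

b) Apply Lemma 3.1 to suitable open subsets of the components of the generic cycle. It is then enough to study $u=\int_{X_s}r_{2k-1}(f_1,\dots,f_{2k-1})$ in a good family of relative dimension $k-1$, with the $f_j$ units on $\mathcal U$. By Proposition 3.3, $u$ is smooth.

We use Goncharov's residue formula [G2, Chapter 2]. It states that the current $dr_{2k-1}(f)$ on $\mathcal X$ is the sum of forms of types $(2k-1,0)$ and $(0,2k-1)$ and a constant multiple of

$$
\sum_E r_{2k-2}(\operatorname{res}_Ef)\,\delta_E .
$$

Here $E$ runs over the components of $\mathcal D$, and $\operatorname{res}_Ef\in\Lambda^{2k-2}\mathbb C(E)^*$ is the residue of $f_1\wedge\dots\wedge f_{2k-1}$.

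Since $k\ge2$, the forms of pure type have zero direct image. Shrink the base, and replace each $E$ by a birational good family on whose open part the functions in $\operatorname{res}_Ef$ are units. For an algebraic vector field $v$ we get

$$
vu=\mathrm{const}\cdot\sum_E\int_{E_s}\iota_{\tilde v}\,r_{2k-2}(\operatorname{res}_Ef).
$$

On a fibre the integrand does not depend on the lift $\tilde v$, because $r_{2k-2}$ restricts to zero there. An algebraic lift shows that it has the shape required in Proposition 3.3. A local lift which is holomorphic across the boundary gives the required bound, by Lemma 2.1 a).

Thus all the functions $vu$ lie in one module $M$ built from good families of relative dimension $k-2$. Then $M+\mathcal O(S)u$ is a $D(S)$-module, and its quotient by $M$ is a quotient of the trivial connection. Apply Lemma 3.4. ∎

## 4. Hypersurfaces and variations of Hodge structure: a review

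### 4.1. Monodromy of hypersurfaces

Let $H$ be the primitive middle cohomology of the universal family of smooth hypersurfaces of degree $d\ge3$ and dimension $w$. We need the following classical facts; see [D3, §4.4] and [Be].

- The local system $H$ is irreducible, self-dual, and of rank at least $2$.
- If $w$ is odd, its monodromy group is Zariski dense in the symplectic group.
- If $w\ge2$ is even and $d\ge4$, it is Zariski dense in the orthogonal group.

For $w\ge1$ one has $\dim H^{w,0}=\binom{d-1}{w+1}$.

These facts also hold for the local systems $H_I$ on $S_{n,d}$. Indeed, fix the $l_j$. The restriction map $F\mapsto F|_{L_I}$ is linear and surjective, and the inclusion of a dense Zariski open subset of a smooth variety is surjective on $\pi_1$. So the monodromy group of $H_I$ contains that of the universal family. It also preserves the intersection form.

### 4.2. The width of a variation

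The *width* of a complex variation of Hodge structure is the difference between the largest and the smallest $p$ with $H^{p,q}\ne0$.

By [D4, 1.12–1.13], a polarizable complex variation on a smooth connected variety is a semisimple local system. Each of its irreducible summands $A_i$ carries a polarizable variation, unique up to renumbering. The given variation is isomorphic to $\bigoplus A_i\otimes B_i$ with constant complex Hodge structures $B_i$. This has the following consequence.

**Lemma 4.1.** *Let $A$ and $A'$ be polarizable complex variations. If the local system $A$ is irreducible and is a composition factor of $A'$, then the width of $A$ is at most the width of $A'$.*

## 5. Proof of Theorems 1.3, 1.4 and 1.5

### 5.1. Proof of Theorem 1.5

Take

$$
\mathcal X=\mathbb{CP}^m\times S_{n,d},\qquad \mathcal D=Y+\sum L_j,\qquad \Phi=Fl_1\cdots l_{2m}/l_0^{d+2m}.
$$

This is a good family. Apply Proposition 3.3 to the form $r_{2m+1}$, and then Lemma 3.4. We see that $P_{n,d}$ has finite rank. Moreover, every composition factor of $V(P_{n,d})$ is dual to one that occurs in the cohomology of some $L_J$ or $Y\cap L_J$. By the Lefschetz hyperplane theorem and §4.1, it is trivial or one of the $H_J$.

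It remains to show that each $H_I$ occurs. We shall let $Y\cap L_I$ acquire a cusp while all the other intersections stay smooth.

By (3), permutations of $l_0,\dots,l_{2m}$ change $P_{n,d}$ only by a sign. So we may assume that $I=\{1,\dots,c\}$, where $0\le c\le m-1$. Put $q=m-c\ge1$.

*Step 1. The hyperplanes.* Let $z_1,\dots,z_c,x_1,\dots,x_q$ be affine coordinates on the complement of $L_0$, with origin $p$. Put $f_j=l_j/l_0$. Take $f_j=z_j$ for $1\le j\le c$, and $f_j=1+\lambda_j$ for $c<j\le 2m$, where the $\lambda_j$ are linear forms in $z,x$. We require that

$$
dz_1\wedge\dots\wedge dz_c\wedge\bigwedge_{j>c}\operatorname{Re}d\lambda_j\ne0. \tag{7}
$$

This open condition holds when the $\lambda_j$ are $z_1,\dots,z_c,x_1,ix_1,\dots,x_q,ix_q$. A small perturbation of this choice puts the hyperplanes in general position. Set $\mu=\bigwedge_{j=1}^{2m}d\log|f_j|$.

*Step 2. The pencil.* Let $\phi$ be a general linear combination of all monomials in $z,x$ of degree at most $d$, except $1$, $x_j$ and $x_jx_q$ for $1\le j\le q$. Put $F_t=l_0^d(\phi-t)$ and $Y_t=\{F_t=0\}$.

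Since $d\ge3$, all monomials of degree $d$ are allowed. So $p$ is the only base point of this linear system in $\mathbb{CP}^m$. By Bertini's theorem, $Y_0$ is smooth and transversal to all intersections of the $L_j$ away from $p$.

The point $p$ lies on $L_J$ only if $J\subset I$. If $J$ is a proper subset of $I$, then $Y_0\cap L_J$ is smooth at $p$, because each $z_i$ occurs in $\phi$. Thus $Y_0\cap L_J$ is smooth for every $J\ne I$.

The quadratic part of $\phi(0,x)$ is a nondegenerate form in $x_1,\dots,x_{q-1}$, and the coefficient of $x_q^3$ is nonzero. By the splitting lemma, there are local coordinates $y$ on $L_I$ in which $\phi(0,x)=y_1^2+\dots+y_{q-1}^2+y_q^3$. Write $\phi=\phi(0,x)+\sum z_ih_i$. Then $h_i(p)\ne0$. With $w_i=z_ih_i$ we obtain holomorphic coordinates $(w,y)$ at $p$ such that

$$
\phi=w_1+\dots+w_c+y_1^2+\dots+y_{q-1}^2+y_q^3,\qquad L_i=\{w_i=0\}\quad(i\in I). \tag{8}
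$$

It follows that $s_t=(F_t,l_0,\dots,l_{2m})$ lies in $S_{n,d}$ for small $t\ne0$. For $J\ne I$, the monodromy of $H_J$ around $t=0$ is trivial. Put

$$
u(t)=P_{n,d}(s_t)=\int\log|\phi-t|\;\mu .
$$

Suppose that $H_I$ is not a composition factor of $V(P_{n,d})$. Then $V(u)$ has unipotent monodromy around $0$. Its sections have moderate growth by Lemma 3.4.

The function $u$ is the logarithmic potential of the finite signed measure $\phi_*\mu$. This measure is absolutely continuous. So $\phi_*\mu=\rho\,d^2t$ with $\rho$ integrable, and $\Delta u=2\pi\rho$. Thus Lemma 2.3 applies to $u$. We shall contradict it with $\gamma=m-\frac13$.

*Step 3. Away from the cusp.* Let $\psi$ be a smooth function with compact support in the chart (8), equal to $1$ near $p$. We claim that $\phi_*((1-\psi)\mu)$ has a smooth density near $t=0$.

Let $\tilde X\subset\mathbb{CP}^m\times\mathbb C$ be the total space of the pencil $Y_t$. It is proper over the $t$-line, and its part $l_0\neq0$ is the graph of $\phi$. Take a point of $Y_0\setminus\{p\}$. By transversality, $\tilde X$ is smooth there, and $t$ and the equations of the $L_j$ through the point form part of a coordinate system.

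By Lemma 2.1 a), the density of $\mu$ in these coordinates is a sum of smooth functions multiplied by integrable functions which do not depend on $t$. A partition of unity now proves the claim.

Hence, if the support of $\chi$ is small, then up to a rapidly decreasing term

$$
\widehat{\chi\rho}(\tau)=\int e^{i\tau\operatorname{Re}(\xi\phi)}\,\chi(\phi)\,\psi\,\mu . \tag{9}
$$

*Step 4. At the cusp.* Expand $d\log|z_i|=\frac12(dz_i/z_i+d\bar z_i/\bar z_i)$ for $i\in I$, and use $1/z_i=h_i/w_i$. This gives

$$
\chi(\phi)\,\psi\,\mu=\sum_{A\subset I}g_A(w,y)\prod_{i\in A}\frac1{w_i}\prod_{i\in I\setminus A}\frac1{\bar w_i}\;\prod_id^2w_i\prod_jd^2y_j
$$

with smooth compactly supported $g_A$. Condition (7) says that $g_I(0)\ne0$.

As $\tau\to\infty$, we have the following limits of distributions on $\mathbb C$:

$$
\frac{\tau\,e^{i\tau\operatorname{Re}(\xi w)}}{w}\to2\pi i\,\xi\,\delta_0,\qquad
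\frac{\tau\,e^{i\tau\operatorname{Re}(\xi w)}}{\bar w}\to2\pi i\,\xi^{-1}\delta_0,\qquad
\tau^{2/e}e^{i\tau\operatorname{Re}(\xi y^e)}\to C_e\,\delta_0. \tag{10}
$$

Here $e=2,3$, and $C_e\ne0$.

For the first limit, integrate by parts in $\bar w$, and use $\partial_{\bar w}(1/w)=\pi\delta_0$ and the Riemann–Lebesgue lemma. The second is obtained in the same way.

For the third, pair with a Schwartz function $g$ and rescale. The result is $\int e^{i\operatorname{Re}(\xi y^e)}g(\tau^{-1/e}y)\,d^2y$. Outside the unit disc, each integration by parts with the operator $y^{1-e}\partial_y$ gains a factor $|y|^{-e}$, uniformly in $\tau\geq 1$. By dominated convergence, the limit exists and is a constant multiple of $g(0)$.

To find the constant, take $g=\exp(-|y|^{2e})$ and substitute $v=y^e$. The formula for the Fourier transform of the Riesz kernel $|v|^{2/e-2}$ gives

$$
C_e=\frac{\pi\,2^{2/e}\,\Gamma(1/e)}{e\,\Gamma(1-1/e)}\ne0 .
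$$

By (8), the exponential in (9) is a product of functions of one variable. Tensor products of convergent sequences of distributions converge. The powers of $\tau$ in (10) add up to $c+(q-1)+\frac23=m-\frac13$. Therefore

$$
\lim_{\tau\to\infty}\tau^{m-1/3}\,\widehat{\chi\rho}(\tau)=(2\pi i)^c\,C_2^{q-1}C_3\sum_{A\subset I}g_A(0)\,\xi^{2|A|-c}.
$$

The sum is a Laurent polynomial in $\xi$ with top coefficient $g_I(0)\ne0$. So it is nonzero for some $\xi$ on the unit circle. This contradicts Lemma 2.3, and Theorem 1.5 is proved. ∎

### 5.2. Proof of Theorem 1.3

a) Choose $I$ with $|I|=n-3$. Then $Y\cap L_I$ is a smooth plane curve of degree $d$, of genus $g\ge1$. By Theorem 1.5, $H_I$ is a composition factor of $V(P_{n,d})$. By §4.1, $\mathfrak g_{H_I}=\mathfrak{sp}_{2g}$. This local system has rank at least $3$, and it stays irreducible on every connected variety étale over $S_{n,d}$.

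Suppose that $P_{n,d}$ is expressed by $\mathcal G$. By Corollary 3.5 a), the local systems $W_\alpha$ in Proposition 2.2 are unipotent. Then all composition factors of $\bigoplus\operatorname{End}W_\alpha$ are trivial. So $\mathfrak g_{H_I}$ cannot be a subquotient of it, which is a contradiction.

b) For almost every $s$, the real and imaginary parts of its coordinates are algebraically independent over $\mathbb Q$. For such $s$, each element of $k_s$ is the value at $s$ of an analytic branch of an algebraic function defined over $\mathbb Q$. We may take the branch on a ball with rational centre and radius.

If the assertion fails at such a point $s$, then a relation (4) for $u(s)=\mathcal P_n(Z_s)$ holds at $s$, with $Q_e(s)\neq0$. In it the $Q_j$ have rational coefficients, the $\Psi_i$ are Grassmannian polylogarithms, and the $\varphi_i$ are made of such branches. There are only countably many relations of this form.

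Suppose that the exceptional set is not null. Then one relation holds, with $Q_e\ne0$, on a set of positive measure. By Corollary 3.5 a), all the functions in it are real analytic outside a closed semialgebraic set of smaller dimension. So the relation holds on a ball on which $Q_e$ has no zeros. This contradicts a). ∎

### 5.3. Proof of Theorem 1.4

There are finitely many Chow varieties with weight and degree at most $N$. Fix partitions of them as in Corollary 3.5 b). Let $b$ bound the ranks of the attached local systems.

Take $H=H_\emptyset$, the primitive cohomology of the $(n-2)$-dimensional hypersurface $Y$. Let $d\ge n+1$. Then $\dim H^{n-2,0}\ge3$, so $H$ has rank at least $6$. By §4.1, $\mathfrak g_H$ is a simple Lie algebra, and as a local system it is $S^2H$ or $\Lambda^2H$. In both cases it underlies a polarizable variation of width $2(n-2)$. It stays irreducible on every connected variety étale over $S_{n,d}$. Choose $d$ so large that its rank exceeds $b^2$.

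Suppose that $P_{n,d}$ is expressed by $\mathcal C$. By Theorem 1.5 and Proposition 2.2, the pullback of $\mathfrak g_H$ is a composition factor of a single $\operatorname{End}W_\alpha$. Functions of weight one are already expressed by logarithms, so there are three cases.

1. $W_\alpha$ comes from $\mathcal G$. Then it is unipotent, which is impossible as in §5.2.

2. $W_\alpha$ comes from cycles of weight and degree at most $N$. Then $\operatorname{End}W_\alpha$ has rank at most $b^2$, which is too small.

3. $W_\alpha$ comes from $\mathcal P_k$ with $2\le k<n$. By Corollary 3.5 b), it comes from dimension $\le n-3$. So $\mathfrak g_H$ is a composition factor of $A^\vee\otimes A'$, where $A$ and $A'$ are polarizable variations of width at most $n-3$. Lemma 4.1 gives $2(n-2)\le2(n-3)$, which is false.

Theorem 1.4 is proved. ∎

## 6. Appendix: a formula in weight three

In the following example the elliptic periods can be seen directly. It does not use §5.1. Put

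$$
\nu(x)=d\log|x|\wedge d\log\Bigl|\frac{x-i}{x+i}\Bigr|,\qquad
u(t)=\int_{\mathbb{CP}^1\times\mathbb{CP}^1}\log\Bigl|\frac{(x+x^{-1})(y+y^{-1})}4-t\Bigr|\;\nu(x)\wedge\nu(y).
$$

By (3), $\kappa_3u$ is a Chow trilogarithm in the sense of (2). Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $t$ and $\sqrt{1-t^2}$.

**Proposition 6.1.** *For complex $t$ near the interval $(0,1)$,*

$$
\frac{|t|^2}{2\pi}\,\Delta u(t)=8\operatorname{Re}(t)\operatorname{Re}\bigl(K\overline{K'}\bigr)+2\pi\log\Bigl|\frac{1+t}{1-t}\Bigr| . \tag{11}
$$

*Proof.* Put $a=(x+x^{-1})/2$. Then

$$
d\log x=\frac{da}{\sqrt{a^2-1}},\qquad d\log\frac{x-i}{x+i}=\frac ia\,d\log x .
$$

So the direct image of $\nu$ on the $a$-line is $-2\operatorname{Re}(1/a)\,|a^2-1|^{-1}d^2a$. The function $\Delta u/2\pi$ is the density of the multiplicative convolution of this measure with itself:

$$
\frac{\Delta u}{2\pi}=4\int_{\mathbb C}\frac{\operatorname{Re}(1/a)\operatorname{Re}(a/t)}{|(a^2-1)(a^2-t^2)|}\,d^2a=2\operatorname{Re}(1/t)\,J_1+2\operatorname{Re}(J_2/\bar t),
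$$

where

$$
J_1=\int_{\mathbb C}\frac{d^2a}{|(a^2-1)(a^2-t^2)|},\qquad J_2=\int_{\mathbb C}\frac{(\bar a/a)\,d^2a}{|(a^2-1)(a^2-t^2)|}.
$$

The substitution $a=t\operatorname{sn}v$ shows that $2J_1$ is the covolume of the lattice $4K\mathbb Z+2iK'\mathbb Z$. So $J_1=4\operatorname{Re}(K\overline{K'})$.

In $J_2$ put $w=a^2$, and then $w=\frac{1+t^2}2+\frac{1-t^2}4(\zeta+\zeta^{-1})$. We get

$$
J_2=\frac12\int_{\mathbb C}\frac{d^2w}{w\,|(w-1)(w-t^2)|}=\frac14\int_{\mathbb C}\frac{d^2\zeta}{|\zeta|^2\,w(\zeta)} .
$$

The zeros of $w(\zeta)$ are $\zeta_0=(t-1)/(t+1)$ and $1/\zeta_0$. By the residue theorem, the mean of $1/w$ over the circle $|\zeta|=r$ is $1/t$ if $|\zeta_0|<r<1/|\zeta_0|$. It is zero if $r<|\zeta_0|$ or $r>1/|\zeta_0|$. Hence $J_2=\frac\pi t\log\bigl|\frac{1+t}{1-t}\bigr|$, and (11) follows. ∎

**Remark 6.2.** By §3, $u$ has finite rank on a Zariski open subset of the line. The local system of the first term on the right of (11) is spanned by $K,K',tK,tK'$. Hence $K$ and $K'$ lie in the span of $t\,\partial_tV(u)$, $1$ and $\log\frac{1+t}{1-t}$. They span a local system whose monodromy is Zariski dense in $SL_2$, so this local system is a composition factor of $V(u)$. The argument of §5.2 then shows that $u$ is not expressed by $\mathcal G$.
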